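\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\tr}{tr}

\title{On the largest commutator width of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{commutator width} of a finite group $G$ is the least $k$ such that every element of $G'$ is a product of $k$ commutators. In 1965 Gallagher bounded it by $O(\log|G'|/\log\log|G'|)$, whereas the known examples have width of order $\sqrt{\log|G'|}$. We close this gap up to an additive constant: for all large $n$, the largest commutator width of a finite group with $|G'|\le n$ lies between $\lfloor\sqrt{\log_2 n}\rfloor$ and $\lfloor\sqrt{\log_2 n}\rfloor+2$.
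\end{abstract}

\section{Introduction}

All groups in this paper are finite, and $[x,y]=x^{-1}y^{-1}xy$. Let $\lambda(G)$ denote the commutator width of a group $G$; we refer to~\cite{kappe} for a survey of this invariant. Nonabelian simple groups have width~$1$, see~\cite{ore}, and so do nonabelian groups with $|G'|<16$, see~\cite{gural}. On the other hand, the width can be arbitrarily large even when $G'$ is cyclic~\cite{macdonald}. It is bounded in terms of the number of generators of $G$ by a theorem of Nikolov and Segal~\cite{ns}. We consider the older problem of bounding it in terms of the order.
\medskip

\noindent
\textbf{Problem.} \emph{How large can $\lambda(G)$ be if $|G'|\le n$?}
\medskip

In 1962 Gallagher~\cite{gal62} used characters to show that $\lambda(G)\le k$ if $4^k\ge|G'|$. In 1965 he weakened the condition to $(k+2)!\,k!>2|G'|-2$, see~\cite{gal65}. This gives $\lambda(G)=O(\log n/\log\log n)$, and to our knowledge no bound of smaller order has been obtained for arbitrary groups since. For a $p$-group with $|G'|=p^a$ he proved in the same paper that $k(k+1)>a$ is enough. His argument exploits the fact that the character degrees of a $p$-group are powers of $p$, and so are widely spaced. The degrees of an arbitrary group need not be.

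We show that the square root bound nevertheless holds for all groups, with the same leading constant.

\begin{theorem}\label{thm:order}
There is an absolute constant $C$ with the following property. Let $G$ be a nonabelian group, let $q$ be the smallest prime divisor of $|G|$, and put $N=\log_q|G'|$. Then
\[
(\lambda(G)-1)(\lambda(G)-2)\le N+C\log^3(N+1).
\]
In particular, $\lambda(G)\le\sqrt N+\frac32+o(1)$ as $N\to\infty$.
\end{theorem}

Write $\ell(X)$ for the composition length of a group $X$. At the price of a larger error term, $N$ can be replaced by $\ell(G')$, which is at most $N$.

\begin{theorem}\label{thm:length}
There is an absolute constant $C$ such that every group $G$ satisfies $\lambda(G)\le\sqrt{\ell}+C\log^3(\ell+1)$, where $\ell=\ell(G')$.
\end{theorem}

The proofs use the degrees of the constituents of a character on the terms of a normal series, rather than the degree of the character alone. The ratio of two such degrees across a $p$-factor is a power of $p$. This lets us run Gallagher's $p$-group argument on every factor. The commutators spent on the upper factors are reused on the lower ones, and as a result it is the \emph{squares} of the required numbers of commutators that add up. The general scheme of lifting a solution along a normal series is familiar from~\cite{segal,ns}. For soluble groups our argument is elementary and gives an explicit bound, see~\eqref{eq:soluble}. For other groups it relies on consequences of the classification of finite simple groups.

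Theorem~\ref{thm:order} solves the Problem up to an additive constant.

\begin{corollary}
Let $w(n)$ be the largest commutator width of a group $G$ with $|G'|\le n$. For all sufficiently large $n$,
\[
\lfloor\sqrt{\log_2 n}\rfloor\le w(n)\le\lfloor\sqrt{\log_2 n}\rfloor+2.
\]
The largest commutator width of a group of order at most $n$ is $\sqrt{\log_2 n}+O(1)$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:order}. For the lower bounds it suffices to find, for each $k\ge1$ and each prime $p$, a group $G$ with $|G'|=p^{k^2}$, $|G|=p^{k^2+2k}$ and $\lambda(G)\ge k$. Constructions of this kind are well known, see~\cite{gural2,kappe}, and see~\cite{dsp} for the linear algebra involved. We include one for completeness.

Let $V$ be a vector space over $\mathbb F_p$ with basis $e_1,\dots,e_k,f_1,\dots,f_k$. Let $Z$ be the quotient of $V\wedge V$ by the span of all $e_i\wedge f_j$ and $f_i\wedge f_j$ with $i<j$, and let $\pi$ be the quotient map. Then $\dim Z=k(2k-1)-k(k-1)=k^2$. Choose a bilinear map $\beta\colon V\times V\to Z$ with $\beta(v,v')-\beta(v',v)=\pi(v\wedge v')$, and define a group $G$ on $V\times Z$ by
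\[
(v,z)(v',z')=(v+v',\,z+z'+\beta(v,v')).
\]
Its commutators are the elements $\pi(v\wedge v')$ of $Z$, so $G'=Z$. Every preimage of $\pi(\sum_i e_i\wedge f_i)$ in $V\wedge V$ has a matrix of the form $\left(\begin{smallmatrix}0&U\\-U^{T}&*\end{smallmatrix}\right)$ with $U$ unitriangular. It therefore has rank $2k$ and is not a sum of fewer than $k$ elements $v\wedge v'$. Hence $\lambda(G)\ge k$.
\end{proof}

The same groups show that the leading terms in both theorems are best possible for every $q$. They also suggest an exact answer, which our estimates do not reach. It is correct for $k=2$ by~\cite{gural}.
\medskip

\noindent
\textbf{Question.} \emph{Is it true that $|G'|\ge 2^{\lambda(G)^2}$ for every finite group $G$?}

\section{How to count products of commutators}

A \emph{system of $t$ pairs} in $G$ is a tuple $\mathbf x=(x_1,y_1,\dots,x_t,y_t)$ of elements of $G$. Its \emph{product} is $c(\mathbf x)=[x_1,y_1]\cdots[x_t,y_t]$. Let $R$ be a normal subgroup of $G$. An \emph{$R$-lift} of $\mathbf x$ is obtained by appending any number of pairs $(1,1)$ and then multiplying each entry by an element of $R$.

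We write $\Lin(R)$ for the group of linear characters of $R$. For $H\le G$, the sets of $H$-invariant characters in $\Irr(R)$ and $\Lin(R)$ are denoted by $\Irr(R)^H$ and $\Lin(R)^H$. If $\theta\in\Irr(R)$ and $A$ is normal in $R$, then all irreducible constituents of $\theta_A$ have the same degree, which we denote by $d(\theta,A)$.

We need a version of the Frobenius formula for cosets.

\begin{lemma}\label{lem:count}
Let $R$ be normal in $G$, let $\mathbf x$ be a system of $t$ pairs, let $H$ be the subgroup generated by its entries, and let $g\in c(\mathbf x)R$. There are complex numbers $\gamma_\theta$, $\theta\in\Irr(R)^H$, with $|\gamma_\theta|\le1$ and with the following property. For any normal subgroups $A_1,\dots,A_s$ of $R$, where $s\ge0$, and for independent uniformly random $a_i,b_i\in R$ and $u_j,v_j\in A_j$, the probability that
\[
\prod_{i=1}^t[x_ia_i,y_ib_i]\prod_{j=1}^s[u_j,v_j]=g
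\]
is equal to
\[
\frac1{|R|}\sum_{\theta\in\Irr(R)^H}\gamma_\theta\,\theta(1)^{2-2t}\prod_{j=1}^s d(\theta,A_j)^{-2}.
\]
Moreover, $\gamma_\theta=\theta(g^{-1}c(\mathbf x))$ if $\theta$ is linear.
\end{lemma}

\begin{proof}
We may assume that $G=HR$. Let $e_\theta$ be the central idempotent of $\mathbb CR$ corresponding to $\theta\in\Irr(R)$. Suppose that $z\in\mathbb CG$ is supported on a coset $wR$ and commutes with $R$. Then $ze_\theta=(we_\theta w^{-1})z=z(we_\theta w^{-1})$, so $ze_\theta=0$ unless $w$ fixes $\theta$.

Fix $x,y\in G$, and let $\tau\in\mathbb CG$ be the average of $[xa,yb]$ over $a,b\in R$. We claim that $\tau e_\theta=0$ unless $x$ and $y$ both fix $\theta$. Suppose that $\tau e_\theta\ne0$, and define $\psi$ by $e_\psi=ye_\theta y^{-1}$. We have
\[
[xa,yb]\,e_\theta=(xa)^{-1}\cdot b^{-1}(y^{-1}xay)b\cdot e_\theta
=a^{-1}(x^{-1}b^{-1}y^{-1}x)a\cdot e_\psi\cdot yb.
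\]
Averaging the middle expression over $b$ shows that $y^{-1}xy$ fixes $\theta$, that is, $x$ fixes $\psi$. Averaging the last one over $a$ shows that $x^{-1}y^{-1}x$ fixes $\psi$. Thus $y$ also fixes $\psi$, so $\theta=\psi$, and the claim follows.

Now let $\theta$ be $G$-invariant, of degree $d$. Identify $\mathbb CRe_\theta$ with the algebra of $d\times d$ matrices by means of a unitary representation $\rho$. Conjugation by $x$ and $y$ on this algebra is induced by unitary matrices $\alpha$ and $\beta$. Hence $xe_\theta=X\alpha$ and $ye_\theta=Y\beta$, where $X$ and $Y$ are unitary elements of $\mathbb CGe_\theta$ commuting with $R$. It follows that
\[
[xa,yb]\,e_\theta=[X,Y]\,[\alpha\rho(a),B],\qquad B=\beta\rho(b).
\]
By Schur's lemma the average of the second commutator over $a$ is $d^{-1}\tr(B^{-1})B$. By the orthogonality relations the average of this over $b$ is $d^{-2}$ times the identity matrix. Thus $\tau e_\theta=d^{-2}[X,Y]$. If $d=1$, then $[X,Y]=[x,y]e_\theta$.

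Applied to $A_j$ in place of $G$ and $R$, with $x=y=1$, this computation shows that the average of $[u_j,v_j]$ is $\sum_{\varphi\in\Irr(A_j)}\varphi(1)^{-2}e_\varphi$. Its product with $e_\theta$ is $d(\theta,A_j)^{-2}e_\theta$.

All the averages just considered commute with every $e_\theta$. Hence the average of the whole product in the statement is
\[
\sum_{\theta\in\Irr(R)^H}\theta(1)^{-2t}\prod_{j=1}^s d(\theta,A_j)^{-2}\;U_\theta,
\]
where $U_\theta$ is a unitary element of $\mathbb CGe_\theta$ that does not depend on the $A_j$. The required probability is the coefficient of $g$ in this sum. The coefficient of $g$ in $U_\theta$ is $|G|^{-1}$ times the trace of $g^{-1}U_\theta$ on $\mathbb CGe_\theta$, a space of dimension $|G:R|\,\theta(1)^2$. So it has the form $\gamma_\theta\theta(1)^2/|R|$ with $|\gamma_\theta|\le1$. For linear $\theta$ we have $U_\theta=c(\mathbf x)e_\theta$, which gives the last assertion.
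\end{proof}

\section{How to lift through a soluble subgroup}

We will use the following standard fact.
\begin{itemize}
\item[$(*)$] If a nilpotent group $E$ acts on an abelian group $\Lambda$ without nontrivial fixed points, then it has no nontrivial fixed points on any $E$-invariant section of $\Lambda$.
\end{itemize}
To see this, we may assume that $\Lambda$ is a $p$-group. The Hall $p'$-subgroup of $E$ has no nontrivial fixed points on $\Lambda$, since otherwise the Sylow $p$-subgroup would fix one of them. By coprime action it has none on any section.

Throughout this section $R\ne1$ is a soluble normal subgroup of $G$, and
\[
R=N_0>N_1>\dots>N_h=1
\]
is its lower Fitting series. Thus $N_{i+1}$ is the last term of the lower central series of $N_i$, and $h$ is the Fitting height of $R$. Note that $[N_{i+1},N_i]=N_{i+1}\le N_i'$. For a subgroup $H$ of $G$ put $D=[R,H]R'$ and
\[
B_0=|D:N_1'|,\qquad B_i=|N_i':N_{i+1}'|\quad(1\le i<h).
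\]
Then $B_0\cdots B_{h-1}=|D|$ and $|\Lin(R)^H|=|R:D|$.

The \emph{type} of $\varphi\in\Irr(N_i)$ is the set of all $j$ such that $i\le j<h$ and $d(\varphi,N_j)>d(\varphi,N_{j+1})$. The characters of empty type are exactly the linear ones.

\begin{lemma}\label{lem:types}
The number of characters of type $T$ in $\Irr(R)^H$ is at most $|R:D|\prod_{i\in T}B_i$.
\end{lemma}

\begin{proof}
The group $\Lambda_i=\Lin(N_i)$ acts on $\Irr(N_i)$ by multiplication and preserves types. Let $o_i$ be the number of its orbits on the characters of type $T\cap\{i,\dots,h-1\}$, so that $o_h=1$. We claim that
\begin{equation}\label{eq:orbits}
o_i\le|N_i':N_{i+1}'|\,o_{i+1}\quad\text{if }i\in T,\qquad o_i\le o_{i+1}\quad\text{if }i\notin T.
\end{equation}

Let $i\in T$. Since $N_i/N_i'$ is abelian, the orbit of $\varphi\in\Irr(N_i)$ is determined by any irreducible constituent $\xi$ of $\varphi_{N_i'}$. This $\xi$ lies over a character $\eta\in\Irr(N_{i+1})$ of type $T\cap\{i+1,\dots,h-1\}$. There are at most $|N_{i+1}:N_{i+1}'|\,o_{i+1}$ choices for $\eta$, and at most $|N_i':N_{i+1}|$ choices for $\xi$ over each. This gives the first inequality.

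Let $i\notin T$. Then $\eta=\varphi_{N_{i+1}}$ is irreducible and $N_i$-invariant, and it determines the orbit of $\varphi$ by Gallagher's theorem~\cite[Corollary~6.17]{char}. So it is enough to show that a $\Lambda_{i+1}$-orbit contains at most one $N_i$-invariant character. The orbit of an invariant character $\eta$ is isomorphic, as an $N_i$-set, to the quotient of $\Lambda_{i+1}$ by the stabilizer of $\eta$. The nilpotent group $N_i/N_{i+1}$ has no nontrivial fixed points on $\Lambda_{i+1}$, because $[N_{i+1},N_i]=N_{i+1}$. By $(*)$ it has none on the quotient. This proves~\eqref{eq:orbits}.

If $0\in T$, then the total number of characters of type $T$ is at most $|R:R'|\,o_0$, and the lemma follows from~\eqref{eq:orbits}. If $0\notin T$, then a character of type $T$ is irreducible on $R'$, so its stabilizer in $\Lambda_0$ is trivial. Each orbit therefore contains at most $|\Lambda_0^H|=|R:D|$ characters fixed by $H$, and again we apply~\eqref{eq:orbits}.
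\end{proof}

For a real number $X\ge0$ let $\kappa(X)$ be the largest integer $k$ with $(k-1)(k-2)\le X$. Thus $\kappa(X)\ge2$. The following is the main step of the paper.

\begin{proposition}
Let $q$ be a prime not exceeding any prime divisor of $|R|$. Let $\mathbf x$ be a system of $\kappa(X)$ pairs, let $H$ be generated by its entries, and put $D=[R,H]R'$. Then every $g\in c(\mathbf x)D$ is the product of an $R$-lift of $\mathbf x$ with $\kappa(Y)$ pairs, where
\[
Y=X+\log_q|D|+h\log_q(3h).
\]
If $R$ is a $q$-group, one may take $Y=X+\log_q|D|$.
\end{proposition}

\begin{proof}
Put $X_0=X$ and $X_{i+1}=X_i+\log_q(3hB_i)$, so that $X_h=Y$. Let $m_i=\kappa(X_i)-1\ge1$ and $s_i=m_{i+1}-m_i$. Since $m_i(m_i-1)\le X_i<m_i(m_i+1)$, the integer $\omega_i=(s_i+1)(s_i+2m_i)$ satisfies
\begin{equation}\label{eq:omega}
\omega_i=m_{i+1}(m_{i+1}+1)-m_i(m_i-1)>X_{i+1}-X_i.
\end{equation}
We are allowed to append $s=s_0+\dots+s_{h-1}$ pairs. Suppose that no $R$-lift with $s$ appended pairs has product $g$. By Lemma~\ref{lem:count},
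\begin{equation}\label{eq:zero}
\sum_{\theta\in\Irr(R)^H}\gamma_\theta\,\theta(1)^{-2m_0}\prod_{j=1}^s d(\theta,A_j)^{-2}=0
\end{equation}
for all normal subgroups $A_1,\dots,A_s$ of $R$.

For $\theta\in\Irr(R)$ write $d_i=d(\theta,N_i)$ and $d_i/d_{i+1}=\prod_p p^{a_{i,p}}$, where $p$ runs over the prime divisors of $|R|$. If $A/N_{i+1}$ is the Hall $\pi$-subgroup of the nilpotent group $N_i/N_{i+1}$, then $A$ is normal in $R$. By~\cite[Corollary~11.29]{char}, the ratio $d(\theta,A)/d_{i+1}$ is a $\pi$-number and $d_i/d(\theta,A)$ is a $\pi'$-number. Hence
\[
d(\theta,A)=d_{i+1}\prod_{p\in\pi}p^{a_{i,p}}.
\]
Expanding the product, we see that for $j\ge1$ the function
\[
L_{i,j}(\theta)=d_{i+1}^{-2}\prod_p\frac{p^{-2a_{i,p}}-p^{-2j}}{1-p^{-2j}}
\]
is a linear combination of functions $d(\theta,A)^{-2}$, with coefficients independent of $\theta$. The left side of~\eqref{eq:zero} is linear in each of its $s$ factors $d(\theta,A_j)^{-2}$, so
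\begin{equation}\label{eq:weights}
\sum_{\theta\in\Irr(R)^H}\gamma_\theta W(\theta)=0,\qquad\text{where }W(\theta)=d_0^{-2m_0}\prod_{i=0}^{h-1}\prod_{j=1}^{s_i}L_{i,j}(\theta).
\end{equation}

Since $m_i=m_0+s_0+\dots+s_{i-1}$, we have $d_0^{m_0}\prod_i d_{i+1}^{s_i}=\prod_i(d_i/d_{i+1})^{m_i}$. Therefore
\[
W(\theta)=\prod_{i=0}^{h-1}\prod_p F_{i,p}(a_{i,p}),\qquad
F_{i,p}(a)=p^{-2am_i}\prod_{j=1}^{s_i}\frac{p^{-2a}-p^{-2j}}{1-p^{-2j}}.
\]
Here $F_{i,p}(0)=1$, and $F_{i,p}(a)=0$ for $1\le a\le s_i$. For $a>s_i$, the inequality $\prod_j(1-p^{-2j})\ge 1-\sum_{j\ge1}4^{-j}=2/3$ gives
\[
|F_{i,p}(a)|\le\tfrac32\,p^{-2(s_i+1)m_i-s_i(s_i+1)}\le\tfrac32\,q^{-\omega_i}<1.
\]
So a character $\theta$ of type $T$ satisfies $|W(\theta)|\le\prod_{i\in T}\frac32q^{-\omega_i}$.

The $H$-invariant linear characters are trivial on $D$, so each of them has $\gamma_\theta=W(\theta)=1$. Together they contribute $|R:D|$ to~\eqref{eq:weights}. Put $\varepsilon_i=\frac32B_iq^{-\omega_i}$. By Lemma~\ref{lem:types}, the contribution of the other characters has absolute value at most
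\[
|R:D|\sum_{T\ne\varnothing}\prod_{i\in T}\varepsilon_i=|R:D|\Bigl(\prod_{i=0}^{h-1}(1+\varepsilon_i)-1\Bigr).
\]
By~\eqref{eq:omega} we have $\varepsilon_i<1/(2h)$, so this is less than $|R:D|(e^{1/2}-1)<|R:D|$. This contradicts~\eqref{eq:weights}.

If $R$ is a $q$-group, then $h=1$, and we repeat the argument with $X_1=X+\log_q|D|$. Since $\log_q|D|$ is an integer, \eqref{eq:omega} gives $\omega_0\ge\log_q|D|+1$. Thus $\varepsilon_0\le3/4$, and we reach the same contradiction.
\end{proof}

Take $R=G$ and $X=0$, and let all entries of $\mathbf x$ be trivial. We find that a nonabelian soluble group $G$ of Fitting height $h$, whose order has smallest prime divisor $q$, satisfies
\begin{equation}\label{eq:soluble}
(\lambda(G)-1)(\lambda(G)-2)\le\log_q|G'|+h\log_q(3h).
\end{equation}

\section{How to lift through a semisimple subgroup}

We call a group \emph{semisimple} if it is a central product of quasisimple groups, its \emph{components}. We use two facts about quasisimple groups $L$. First, $L$ is generated by two elements, since this is true of $L/Z(L)$, see~\cite{ag}. Second, Liebeck and Shalev~\cite[Theorem~1.1]{ls} proved that $\sum_{\theta\in\Irr(L)}\theta(1)^{-\sigma}\to1$ as $|L|\to\infty$, for each fixed $\sigma>1$. In particular, $\sum_{\theta\in\Irr(L)}\theta(1)^{-2}\le C_1$ for an absolute constant $C_1$.

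\begin{lemma}\label{lem:semisimple}
There is an absolute constant $C_0\ge2$ with the following property. Let $E$ be a semisimple normal subgroup of $G$ with $m\ge1$ components, and let $\mathbf x$ be a system of $t\ge\log_2m+C_0$ pairs. Then every $g\in c(\mathbf x)E$ is the product of an $E$-lift of $\mathbf x$ with $t$ pairs.
\end{lemma}

\begin{proof}
The group $E$ is a quotient of the direct product of its components, and their nontrivial irreducible characters have degree at least $2$. Hence
\[
\sum_{\theta\in\Irr(E)}\theta(1)^{2-2t}\le(1+C_14^{2-t})^m<2
\]
if $C_0$ is large enough. In Lemma~\ref{lem:count} with $R=E$ and $s=0$, the trivial character therefore outweighs all the others, and the probability is positive.
\end{proof}

The Proposition reaches only $c(\mathbf x)D$. To reach all of $c(\mathbf x)R$ we need the entries of $\mathbf x$ to have no common nontrivial fixed point in $\Lin(R)$. The next lemma lets us arrange this by changing only a few of them.

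\begin{lemma}\label{lem:fixed}
Let $G$ act on an abelian group $\Lambda$. Let $E$ be a nilpotent or semisimple normal subgroup of $G$ with $C_\Lambda(E)=1$. If $(5/6)^b\ell(\Lambda)<1$, then any $b$ cosets of $E$ in $G$, not necessarily distinct, have representatives with no common nontrivial fixed point in $\Lambda$.
\end{lemma}

\begin{proof}
We first find an $E$-invariant series $1=\Lambda_0\le\dots\le\Lambda_m=\Lambda$ such that for each $j$ some two elements $u_j,v_j\in E$ have no common nontrivial fixed point in $\Lambda_j/\Lambda_{j-1}$.

If $E$ is nilpotent, take a composition series of the $E$-module $\Lambda$. By $(*)$, the image of $E$ on each factor is nontrivial, and a nontrivial central element of this image has no nontrivial fixed points.

If $E$ has components $L_1,\dots,L_m$, put $\Lambda_j=C_\Lambda(L_{j+1}\cdots L_m)$, so that $\Lambda_{j-1}=C_{\Lambda_j}(L_j)$. If $\mu\in\Lambda_j$ is fixed by $L_j$ modulo $\Lambda_{j-1}$, then $x\mapsto[\mu,x]$ is a homomorphism from the perfect group $L_j$ to $\Lambda_{j-1}$. It is trivial, so $\mu\in\Lambda_{j-1}$. We may thus take two generators of $L_j$ for $u_j$ and $v_j$.

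Let $U$ be any subgroup of $\Lambda$, and put $\delta(x)=\ell(U/C_U(x))$ for $x\in G$. Let $U_j$ be the image of $U\cap\Lambda_j$ in $\Lambda_j/\Lambda_{j-1}$. Then $\ell(U)=\sum_j\ell(U_j)$, and for $e\in E$ we have $\ell(C_U(e))\le\sum_j\ell(C_{U_j}(e))$. The three subgroups $C_{U_j}(e)$, $C_{U_j}(eu_j)$ and $C_{U_j}(ev_j)$ intersect trivially. So the average of $\ell(U_j/C_{U_j}(e))$ over $e\in E$ is at least $\ell(U_j)/3$. Summing over $j$, we find $e\in E$ with $\delta(e)\ge\ell(U)/3$.

For any $x\in G$ we have $\delta(e)\le\delta(x)+\delta(xe)$. Hence every coset of $E$ contains an element $x$ with $\ell(C_U(x))\le\frac56\ell(U)$. It remains to choose the $b$ representatives one at a time, taking for $U$ the group of common fixed points of those already chosen.
\end{proof}

\section{Proofs of the theorems}

Let $G$ be nonabelian and put $\ell=\ell(G')$. Define characteristic subgroups
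\[
G=R_0\ge M_1>R_1\ge M_2>\dots>R_n\ge M_{n+1}=1
\]
as follows. Let $M_j$ be the last term of the derived series of $R_{j-1}$. If $M_j\ne1$, let $K_j$ be the intersection of the maximal normal subgroups of $M_j$, and put $R_j=[K_j,M_j]$. The group $M_j/R_j$ is a perfect central extension of a direct product of nonabelian simple groups, so it is semisimple. It has at most $\ell$ components. Since $M_j$ is perfect, the three subgroups lemma gives
\begin{equation}\label{eq:perfect}
[R_j,M_j]=R_j\qquad(1\le j\le n).
\end{equation}

\begin{lemma}\label{lem:length}
The number $n$ and the Fitting heights of the soluble groups $R_j/M_{j+1}$ are $O(\log(\ell+1))$.
\end{lemma}

\begin{proof}
A soluble group of composition length $c$ has derived length $O(\log(c+1))$, see~\cite{glasby}. Applying this to the derived subgroup of $R_j/M_{j+1}$ bounds the Fitting heights.

Consider any normal series $G=T_0\ge S_1\ge T_1\ge\dots\ge T_b\ge S_{b+1}=1$ in which the groups $T_{j-1}/S_j$ are soluble and the groups $S_j/T_j$ are direct products of nonabelian simple groups. By induction $M_j\le S_j$ and $R_j\le K_j\le T_j$, so $n\le b$. We construct such a series from the bottom.

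Let $\nu(G)\le\ell$ be the number of nonabelian composition factors of $G$, and suppose that $\nu(G)>0$. Let $T$ be the soluble radical of $G$, and let $S/T$ be the socle of $G/T$, a product of $m$ simple groups. Let $K$ be the kernel of the action of $G$ on these $m$ factors. Outer automorphism groups of simple groups are soluble, so $K/S$ is soluble. Nonabelian simple groups have even order, and $2^m$ does not divide $m!$, so $\nu(G/K)<m$. Since $\nu(G)=m+\nu(G/K)$, we get $\nu(G/K)<\nu(G)/2$. Continuing with $G/K$, we obtain a series with $b\le1+\log_2\ell$.
\end{proof}

Put
\[
r=\lceil2\log_2\ell\rceil+1,\qquad t_0=r+\lceil\log_2\ell+C_0\rceil.
\]
Then $(5/6)^{2r}\ell<1$, because $(5/6)^4<1/2$. Also $\kappa(t_0^2)\ge t_0$. In the proofs below, when we apply a lemma or the Proposition in a quotient of $G$, we take arbitrary preimages in $G$ of the resulting elements. Trivial factors of the series are skipped.

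\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix $g\in G'$. We move down the series, keeping a real number $X\ge t_0^2$ and a system $\mathbf x$ of $\kappa(X)$ pairs. Start with $X=t_0^2$ and with all entries trivial. Apply the Proposition to $G/M_1$ as a normal subgroup of itself, so that $D=G'/M_1$. After increasing $X$ as prescribed there, we obtain $c(\mathbf x)\equiv g\pmod{M_1}$.

Suppose that $c(\mathbf x)\equiv g\pmod{M_j}$, where $1\le j\le n$. The group $G/R_j$ acts on $\Lambda=\Lin(R_j)$, and $\ell(\Lambda)\le\ell$. By~\eqref{eq:perfect}, its normal subgroup $E=M_j/R_j$ has no nontrivial fixed points in $\Lambda$. We proceed in three steps.
\begin{enumerate}
\item By Lemma~\ref{lem:fixed}, we can change the entries of the first $r$ pairs within their cosets of $M_j$ so that they have no common nontrivial fixed point in $\Lambda$. Let $c_0$ be the product of these $r$ pairs.
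\item The remaining pairs have product $c_0^{-1}g$ modulo $M_j$, and there are at least $\log_2\ell+C_0$ of them. By Lemma~\ref{lem:semisimple}, we can change them within their cosets of $M_j$ so that $c(\mathbf x)\equiv g\pmod{R_j}$.
\item Apply the Proposition in $G/M_{j+1}$ to $R=R_j/M_{j+1}$. By the first step $\Lin(R)^H=1$, so $D=R$. After increasing $X$ as prescribed, we obtain $c(\mathbf x)\equiv g\pmod{M_{j+1}}$.
\end{enumerate}

At the end $c(\mathbf x)=g$. The groups $D$ that occurred are $G'/M_1$ and $R_j/M_{j+1}$ for $1\le j\le n$, and the product of their orders is at most $|G'|$. Let $h\ge1$ bound the Fitting heights in Lemma~\ref{lem:length}. Since $\ell\le N$, the final value of $X$ satisfies
\[
X\le t_0^2+N+(n+1)h\log_2(3h)=N+O(\log^3(N+1)).
\]
This value does not depend on $g$. Hence $\lambda(G)\le\kappa(X)$, and so $(\lambda(G)-1)(\lambda(G)-2)\le X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
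Refine each factor $R_j/M_{j+1}$ by its lower Fitting series and delete repetitions. We obtain a normal series $G=G_0>G_1>\dots>G_b=1$, where $b=O(\log^2(\ell+1))$ by Lemma~\ref{lem:length}. Each factor is nilpotent or semisimple, and $[G_i,G_{i-1}]=G_i$ for $i\ge1$.

Fix $g\in G'$. We solve $g\equiv c(\mathbf x)u\pmod{G_i}$ for $i=0,1,\dots,b$ in turn, where $\mathbf x$ is a system of $\kappa(X)$ pairs and $u$ is a product of at most $2ri$ commutators. Start with $X=t_0^2$, with $u=1$ and with all entries trivial. Suppose that the congruence holds modulo $G_i$. If $G_i/G_{i+1}$ is semisimple, then Lemma~\ref{lem:semisimple} solves it modulo $G_{i+1}$ with the same $X$ and $u$.

Now let $G_i/G_{i+1}$ be nilpotent. We first solve the congruence modulo $G_i'$. For $i=0$ it already holds. For $i\ge1$, apply Lemma~\ref{lem:fixed} to $G_{i-1}/G_i$ acting on $\Lin(G_i)$. It gives elements $z_1,\dots,z_{2r}$ with no common nontrivial fixed point in $\Lin(G_i)$. By duality, the homomorphism
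\[
(G_i/G_i')^{2r}\to G_i/G_i',\qquad(a_1,\dots,a_{2r})\mapsto\prod_j[a_j,z_j]
\]
is surjective. So it suffices to multiply $u$ by $2r$ further commutators.

In $G/G_{i+1}$ we now have $gu^{-1}=c(\mathbf x)\prod_p v_p$, where $v_p\in P_p'$ and $P_p$ is the Sylow $p$-subgroup of $G_i/G_{i+1}$. For each prime $p$ in turn, apply the last assertion of the Proposition, with $R=P_p$ and $q=p$, to multiply the product of the current system by $v_p$. The group $D$ lies in $P_p\cap(G/G_{i+1})'$, so $X$ increases by at most the composition length of this intersection. This solves the congruence modulo $G_{i+1}$.

Over the whole series $X$ increases by at most $\ell$. Therefore
\[
\lambda(G)\le\kappa(t_0^2+\ell)+2rb\le\sqrt\ell+O(\log^3(\ell+1)).\qedhere
\]
\end{proof}

\end{document}
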